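\documentclass[aps,pra,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Formation, collisions and decay of adiabatons in the double tripod atom-light coupling scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double tripod medium is known to support a fast and a slow optical adiabaton. Here the adiabatic propagation problem is solved for input fields of arbitrary shape and strength, both for the double tripod and for its extension to $n$ excited levels. The solution follows from a linear integral equation and stays smooth at all distances. It is proved that every pulse of finite duration separates into adiabatons, whose shapes are given in terms of the input. In the double tripod every collision transfers photons from the fast adiabaton to the slow one. The slow adiabaton is always stable. A single-peaked fast adiabaton with constant phases is stable if its probe field nowhere exceeds its control field, and this bound is sharp. An unstable adiabaton loses a finite part of its photons on meeting an arbitrarily weak slow pulse.
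\end{abstract}
\maketitle

\section{Introduction}

Electromagnetically induced transparency allows light to cross a resonant medium slowly and with little absorption \cite{RMP}. When the probe and control fields have comparable strength, the propagation is nonlinear. For the $\Lambda$ system, Grobe, Hioe and Eberly \cite{Grobe} solved this problem in the adiabatic approximation and showed that an input pulse turns into a shape-preserving wave, the adiabaton. Such waves were observed soon afterwards \cite{Kasapi}, and the nonadiabatic corrections were analyzed in Ref.~\cite{Manka}.

Less is known about systems with several propagation velocities. Mazets \cite{Mazets} found two families of adiabatons in the tripod system and studied their formation and inelastic collisions numerically. The double tripod supports two modes of slow light for weak probes \cite{Unanyan,Lee}. Kudria\v{s}ov, Hamedi and Ruseckas \cite{KHR} showed that both modes persist as adiabatons for strong probes, whereas pulses in the M-type system steepen. They derived the two families of traveling waves and demonstrated their formation in a numerical example. This leaves open whether adiabatons form from every input, which shapes they take, how they interact, and whether they are stable.

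In this paper we answer these questions for the adiabatic equations of Ref.~\cite{KHR}. We find a Lax pair that is valid for arbitrary time-dependent control fields. For constant controls the equations turn out to be those of the resonant three-wave interaction.

This connection lets us use the ideas of Zakharov and Manakov \cite{ZM} and of Kaup \cite{Kaup,KRB}. The factorization of the scattering data of separated packets is due to them, as is the loss of solitons by the packet of intermediate velocity. In that theory the final separation of the packets has usually been assumed, as pointed out in Ref.~\cite{BJM}. Long-time asymptotics on the whole line has since been studied for generic data \cite{YF}. For the present boundary problem we prove separation for any number of modes and with no assumption on the scattering data. The proof uses flux estimates similar in spirit to those for discrete-velocity kinetic equations \cite{Beale}.

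The material is arranged in the following way. In Sec.~\ref{sec:eq} we transform the propagation equations and exclude wave breaking. In Sec.~\ref{sec:sol} we solve them for an arbitrary input. Section~\ref{sec:form} establishes the formation of adiabatons and determines their shapes. Collisions and stability in the double tripod are treated in Sec.~\ref{sec:DT}, and Sec.~\ref{sec:concl} discusses the results and their limits.

\section{Adiabatic propagation in double tripod and larger systems}\label{sec:eq}

\subsection{Equations of motion for atoms and fields}

Let the atoms have $n+1$ ground states $|0\rangle,\dots,|n\rangle$ and $n$ excited states, with a laser field on every ground-to-excited transition. The case $n=1$ is the $\Lambda$ system and $n=2$ is the double tripod. We collect the Rabi frequencies $\Omega_{j,l}$ in an $n\times(n+1)$ matrix $\Omega$, and the ground and excited amplitudes in columns $\psi$ and $\psi_e$. As in Ref.~\cite{KHR}, all transitions have the same coupling strength $g$. In the variables $z$ and $\tau=t-z/c$,
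\begin{equation}
i\partial_\tau\psi=D\psi-\tfrac12\Omega^\dagger\psi_e,\qquad
i\partial_\tau\psi_e=-\tfrac i2\Gamma\psi_e-\tfrac12\Omega\psi,\qquad
\partial_z\Omega=\frac{ig}{2c}\psi_e\psi^\dagger .\label{MS}
\end{equation}
The diagonal matrix $D$ contains the two-photon detunings. The substitution $\psi\to e^{-iD\tau}\psi$, $\Omega\to\Omega e^{iD\tau}$ transfers them to the phases of the input fields, so we set $D=0$.

The medium occupies $z>0$. The input $\Omega(0,\tau)$ is any smooth matrix of rank $n$ whose probe fields $\Omega_{j,0}$ vanish for $\tau\le0$. At those times the atoms are in $|0\rangle$ and the fields do not depend on $z$.

\subsection{Adiabatic approximation}

In the adiabatic approximation the atoms remain in the uncoupled state, so $\Omega\psi=0$ and $|\psi|=1$. The first of Eqs.~\eqref{MS} then gives $\psi^\dagger\partial_\tau\psi=0$ and $\psi_e=2i(\Omega\Omega^\dagger)^{-1}(\partial_\tau\Omega)\psi$. The third becomes
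\begin{equation}
\partial_z\Omega=-V^{-1}(\partial_\tau\Omega)\psi\psi^\dagger,\qquad V=\frac cg\,\Omega\Omega^\dagger .\label{ad}
\end{equation}
For $n=2$ this is the adiabatic equation of Ref.~\cite{KHR}, and $V^{-1}$ is the matrix of inverse group velocity used there. All results below concern Eq.~\eqref{ad}. Since $\Omega\psi=0$, we have $\partial_zV=0$. Thus the positive matrix $V(\tau)$ is fixed by the input.

\subsection{Coupled and uncoupled states}

We write $\Omega=(g/c)^{1/2}V^{1/2}N$. The rows of $N$ describe $n$ orthonormal coupled states, and the matrix $B=(\psi,N^\dagger)$ is unitary. Let us introduce a column $w$ and an anti-Hermitian matrix $X$,
\begin{equation}
w=N\partial_z\psi,\qquad X=(\partial_\tau N)N^\dagger .
\end{equation}
Equation~\eqref{ad} reads $\partial_zN=-V^{-1}(\partial_\tau N)\psi\psi^\dagger$. Together with $N\psi=0$ it gives $(\partial_\tau N)\psi=Vw$ and $\partial_\tau\psi=-N^\dagger Vw$. Consequently
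\[
\partial_\tau(\psi^\dagger\partial_z\psi)=\partial_\tau\psi^\dagger\,\partial_z\psi-\partial_z\psi^\dagger\,\partial_\tau\psi=0,
\]
so $\psi^\dagger\partial_z\psi=0$ at all times. Altogether,
\begin{equation}
\partial_zB=BQ,\quad Q=\begin{pmatrix}0&-w^\dagger\\ w&0\end{pmatrix};\qquad
\partial_\tau B=B\begin{pmatrix}0&w^\dagger V\\ -Vw&-X\end{pmatrix}.\label{frame}
\end{equation}
These two equations are compatible if and only if
\begin{equation}
\partial_\tau w+V\partial_zw=Xw,\qquad \partial_zX=ww^\dagger V-Vww^\dagger .\label{Nwave}
\end{equation}
The values of $w=V^{-1}(\partial_\tau N)\psi$ and $X$ at $z=0$ are given by the input, and $w=0$ for $\tau\le0$. Conversely, a solution of this boundary problem determines $B$ through Eq.~\eqref{frame}, and hence a solution of Eq.~\eqref{ad}.

For the double tripod with constant $V=\diag(v_1,v_2)$ and $X_{jj}=0$, Eqs.~\eqref{Nwave} are the three-wave equations
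\begin{equation}
(\partial_\tau+v_1\partial_z)w_1=X_{12}w_2,\qquad
(\partial_\tau+v_2\partial_z)w_2=-X_{12}^*w_1,\qquad
\partial_zX_{12}=(v_2-v_1)w_1w_2^* .\label{3w}
\end{equation}
The wave $X_{12}$ is a rotation of the coupled states that travels at the speed of light.

For any $n$ and constant diagonal $V$, there are solutions with $X=0$ and a single nonzero component $w_j=W(z-v_j\tau)$. They obey $\partial_\tau B=-v_j\partial_zB$, so all the fields keep their shape. These are the adiabatons, and we call $W$ the profile. The group velocity in the laboratory is $(c^{-1}+v_j^{-1})^{-1}$.

\subsection{Absence of wave breaking}

The first of Eqs.~\eqref{Nwave} is symmetric hyperbolic, and all its characteristics enter the medium at $z=0$. After $X$ is expressed by integrating the second equation, the term $Xw$ is locally Lipschitz in the Sobolev spaces $H^r$, $r\ge1$. Iteration of the linear problem \cite{RM} therefore gives a unique smooth solution, which persists while the $H^1$ norm of $w$ is bounded.

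Let $\|\cdot\|$ denote the $L^2$ norm in $z$. Since $X$ is anti-Hermitian,
\begin{equation}
\frac{d}{d\tau}\|w\|^2=w^\dagger Vw\big|_{z=0},\qquad
\frac{d}{d\tau}\|\partial_zw\|^2\le\partial_zw^\dagger V\partial_zw\big|_{z=0}+8|V|\,\|w\|^2\|\partial_zw\|^2 .\label{energy}
\end{equation}
Here $|V|$ is the largest eigenvalue of $V$. We have used $|\partial_zX|\le2|V||w|^2$ and $\max|w|^2\le2\|w\|\|\partial_zw\|$. The boundary value $\partial_zw=V^{-1}(Xw-\partial_\tau w)$ is known from the input. By Gronwall's inequality the $H^1$ norm is finite at every $\tau$.

Thus \emph{every admissible input produces a unique solution that is smooth for all $z$ and $\tau$.} The first energy identity, applied to the region $z\ge Z(\tau)=\int_0^\tau|V|\,d\tau'$, also shows that $w=0$ and $\psi=|0\rangle$ in that region.

\section{Solution for arbitrary input fields}\label{sec:sol}

\subsection{Scattering data}

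For a square integrable $w(z)$ and $\re p>0$, consider the problem of Zakharov, Shabat and Manakov \cite{ZS,Manakov} for a scalar $m$ and a column $\mu$:
\begin{equation}
\partial_zm=w^\dagger\mu,\qquad\partial_z\mu=p\mu-wm,\qquad(m,\mu)\to(1,0)\quad\text{as }z\to\infty .\label{ZS}
\end{equation}
We call $a(p)=m(0)$ and $b(p)=\mu(0)$ the data of $w$. The integral form of Eq.~\eqref{ZS} is
\begin{equation}
\mu(z)=\int_z^\infty e^{-p(y-z)}w(y)m(y)\,dy,\qquad m(z)=1-\int_z^\infty w^\dagger\mu\,dy .\label{Volt}
\end{equation}
Eliminating $\mu$ gives a Volterra equation for $m$. By Young's inequality its kernel is dominated by a function whose integral is at most $\|w\|^2/\re p$.

Hence $m$ is bounded and analytic in $p$. Uniformly in $z$, it is Lipschitz in $w$ on bounded sets of $L^2$, and it tends to $1$ as $\re p\to\infty$. The first iteration gives
\begin{equation}
a(p)=1-\|w\|^2/p+o(1/p),\qquad p\to+\infty .\label{large}
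\end{equation}
Since $\partial_z(|m|^2+|\mu|^2)=2\re p\,|\mu|^2$ and the solution cannot vanish,
\begin{equation}
0<|m|^2+|\mu|^2\le1 .\label{contr}
\end{equation}
If $w$ has bounded support, the data are entire functions, and $|a|^2+|b|^2=1$ for imaginary $p$.

\subsection{Evolution of the data}

Let $K=(c/g)\Omega^\dagger\Omega=N^\dagger VN$ and $P=\psi\psi^\dagger$. Equations~\eqref{frame} give
\begin{equation}
\partial_zK=\partial_\tau P,\qquad KP=PK=0 .\label{KP}
\end{equation}
These relations make the linear equations
\begin{equation}
\partial_\tau\varphi=-pK\varphi,\qquad\partial_z\varphi=-pP\varphi\label{Lax}
\end{equation}
compatible for every $p$. This Lax pair is related to those of the lossless Maxwell--Bloch equations \cite{Maim}, but it contains only the ground levels. It requires no restriction on $V(\tau)$.

Take $\varphi(z,0)=e^{-pz}|0\rangle$. In the region $z\ge Z(\tau)$ we have $K|0\rangle=0$, so $\varphi$ keeps this value there. It follows that $(m,\mu)^T=e^{pz}B^\dagger\varphi$ solves Eq.~\eqref{ZS}. The data of $w(\cdot,\tau)$ are therefore
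\begin{equation}
\begin{pmatrix}a\\ b\end{pmatrix}=B^\dagger(0,\tau)\,u(\tau),\qquad
\frac{du}{d\tau}=-pK(0,\tau)u,\qquad u(0)=|0\rangle .\label{data}
\end{equation}
Only the input fields enter this equation. Note that $b(0)=0$, because $u=|0\rangle$ at $p=0$, at every time when the probes are off. An equivalent form of Eq.~\eqref{data} is
\begin{equation}
\partial_\tau a=-w^\dagger Vb,\qquad\partial_\tau b=Vwa+(X-pV)b,\label{data2}
\end{equation}
with $w$ and $X$ taken at $z=0$.

\subsection{Reconstruction of the fields}

We now recover a continuous $w\in L^2$ from its data. The result is a Marchenko equation \cite{ZS,Manakov}, which we derive in a form that needs no assumption on the zeros of $a$.

For large $\re p$ the ratio $b/a$ is bounded and analytic. Hence
\begin{equation}
\frac{b(p)}{a(p)}=\int_0^\infty f(y)e^{-py}\,dy\label{f}
\end{equation}
for a vector distribution $f$. We shall use the Paley--Wiener property: if a Laplace transform is $O(e^{-z\re p})$ in a right half-plane, its original vanishes for $y<z$.

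The column $Y=e^{-pz}(m,\mu)^T$ obeys $\partial_zY=-(p\Pi+Q)Y$, where $\Pi=\diag(1,0,\dots,0)$. Let $M(z,p)$ be the fundamental matrix with $M(0,p)=1$. Each term of its Dyson series in $Q$ is an integral of $e^{-py}$, where $y\in[0,z]$ is the total length spent in the first component. For fixed $z$, the first row of $M$ therefore has the form
\begin{equation}
\Big(e^{-pz}+\int_0^z\gamma(y)e^{-py}dy,\ \ \int_0^z\eta(y)e^{-py}dy\Big),\label{row}
\end{equation}
with a continuous scalar $\gamma$ and a continuous row $\eta$. Only the first-order term contributes to $\eta$ at $y=0$, so $\eta(0)=w^\dagger(z)$.

Since $M^{-1}(z,p)=M^\dagger(z,-p^*)$, the first column of $M^{-1}$ has the components
\[
\chi_0=e^{pz}+\int_0^z\gamma^*(y)e^{py}dy,\qquad\chi_\perp=\int_0^z\eta^\dagger(y)e^{py}dy .
\]
This column is the value at the origin of the solution that equals $(1,0)^T$ at $z$. By Eq.~\eqref{contr}, the exterior product of that solution with $Y$ has norm at most $e^{-z\re p}$ at $z$. The product obeys a linear equation whose generator has Hermitian part between $-\re p$ and $0$. Its norm at the origin is thus at most $1$, and so $|a\chi_\perp-b\chi_0|\le1$. Multiplying by $e^{-pz}/a$ and using the Paley--Wiener property, we get
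\begin{equation}
\eta^\dagger(y)=f(z-y)+\int_y^zf(t-y)\gamma^*(t)\,dt,\qquad0<y<z .\label{M1}
\end{equation}
This is a Volterra equation for $f$, so $f$ is a continuous function on $y\ge0$.

Next, the first component of $M(a,b)^T=Y(z)$ is $O(e^{-z\re p})$. Dividing by $a$ gives
\begin{equation}
\gamma(y)=-\int_0^y\eta(t)f(y-t)\,dt,\qquad0<y<z .\label{M2}
\end{equation}
Define the scalar kernel
\begin{equation}
C(y,y')=\int_0^{\min(y,y')}f^\dagger(y'-t)f(y-t)\,dt .\label{C}
\end{equation}
It is a Gram kernel, so the corresponding operator on $L^2(0,z)$ is nonnegative and $1+C$ is invertible. Equations~\eqref{M1} and \eqref{M2} give $(1+C)\gamma=-C(\cdot,z)$ and $w(z)=f(z)+\int_0^zf\gamma^*dy$. Since $C$ is Hermitian, these relations are equivalent to
\begin{equation}
h(y)+\int_0^zC(y,y')h(y')\,dy'=f(y),\qquad w(z)=h(z).\label{March}
\end{equation}

\emph{This solves the propagation problem for an arbitrary input.} At a given $\tau$ one finds $a$ and $b$ from Eq.~\eqref{data}, $f$ from Eq.~\eqref{f} and $w$ from Eq.~\eqref{March}. One then integrates $\partial_zB=BQ$ from the entrance of the medium. All the equations involved are linear and uniquely solvable.

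\section{Formation of adiabatons}\label{sec:form}

\subsection{Conservation laws}

Suppose that the input is constant for $\tau\ge T$, with the probes off. A constant change of basis of the excited states makes $V=\diag(v_1,\dots,v_n)$. We assume $v_1>\dots>v_n$ and put $s=\tau-T$ and $\ell=Z(T)$.

For $s\ge0$ both $w$ and $X$ vanish at $z=0$. Hence $X_{jj}=0$, the quantity $E=\|w\|^2$ is constant, and $w=0$ for $z\ge\ell+v_1s$. Equation~\eqref{data2} shows that $a$ is constant and that $b_j$ acquires the factor $e^{-pv_js}$. From now on $a$ and $b_j$ denote the data at $s=0$.

Equations~\eqref{Nwave} yield the Manley--Rowe relations
\[
\partial_s|w_j|^2+\partial_z\Big[v_j|w_j|^2+\sum_{k\ne j}\frac{|X_{jk}|^2}{v_j-v_k}\Big]=0 .
\]
Summing over the $j$ fastest waves and over the remaining ones, we obtain
\begin{align}
\partial_s\sum_{i\le j}|w_i|^2+\partial_z\Big[\sum_{i\le j}v_i|w_i|^2+J_j\Big]&=0,\label{MR1}\\
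\partial_s\sum_{k>j}|w_k|^2+\partial_z\Big[\sum_{k>j}v_k|w_k|^2-J_j\Big]&=0,\label{MR2}
\end{align}
where $J_j=\sum_{i\le j<k}|X_{ik}|^2/(v_i-v_k)\ge0$.

By Eq.~\eqref{MR1}, the integral of $\sum_{i\le j}|w_i|^2$ over $0\le z\le v_js$ cannot grow from its initial value zero. Therefore $w_j$, and with it every $X_{jk}$, vanishes for $z\le v_js$. For $\xi\ge0$, Eq.~\eqref{MR2} gives
\begin{equation}
\frac{d}{ds}\int_0^{v_js+\xi}\sum_{k>j}|w_k|^2dz=\Big[\sum_{k>j}(v_j-v_k)|w_k|^2+J_j\Big]_{z=v_js+\xi}.\label{flux}
\end{equation}
All terms on the right are nonnegative, and their integral over $0\le s<\infty$ is at most $E$.

\subsection{Separation of the pulses}

Consider the moving window $z=v_js+\xi$ with $0\le\xi\le R$. For large $s$ it contains no faster wave, and there
\begin{equation}
(\partial_s+v_j\partial_z)w_j=\sum_{k>j}X_{jk}w_k .\label{char}
\end{equation}
By Eq.~\eqref{flux}, $\int|w_k|^2ds\le E/(v_j-v_k)$ along each line of fixed $\xi$. Integrating the equation for $X$ from the rear of the window gives
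\[
\max_{\text{window}}|X_{jk}|^2\le(v_j-v_k)^2E\int_{\text{window}}|w_k|^2dz .
\]
The right side is integrable in $s$, by the previous bound integrated over $\xi$. By the Cauchy--Schwarz inequality, the integral of the right side of Eq.~\eqref{char} over $s\ge s_0$ tends to zero as $s_0\to\infty$, uniformly in $\xi$. Thus $w_j(v_js+\xi,s)$ converges to a continuous function $W_j(\xi)$, uniformly on every bounded interval.

We must also show that nothing is left between the windows. Let $E_j(s)=\sum_{k\ge j}\|w_k\|^2$. Equation~\eqref{MR2} gives $dE_j/ds=J_{j-1}(\infty,s)\ge0$, with $J_0=0$. It also gives
\[
\frac{d}{ds}\int_{v_js+R}^\infty\sum_{k\ge j}|w_k|^2dz\le J_{j-1}(\infty,s).
\]
Given $\varepsilon>0$, choose $s_0$ such that $E_j(\infty)-E_j(s_0)<\varepsilon$, and take $R=\ell+(v_1-v_j)s_0$. The last integral vanishes at $s_0$, so it stays below $\varepsilon$ at all later times. Together with the local convergence, this proves
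\begin{equation}
\lim_{s\to\infty}\int_0^\infty|w_j(z,s)-W_j(z-v_js)|^2dz=0,\qquad j=1,\dots,n,\label{res}
\end{equation}
where $W_j(\xi)=0$ for $\xi<0$. \emph{Every input pulse of finite duration separates into $n$ adiabatons,} some of which may vanish. The fastest profile is supported in $[0,\ell]$.

\subsection{Shapes of the adiabatons}

Let $(\alpha_j,\beta_j)$ be the data of the scalar profile $W_j$, and let $m_j$ be the corresponding solution of Eq.~\eqref{ZS}. Put $A_j=\alpha_1\cdots\alpha_j$ and $A_0=1$.

Truncate each $W_j$ at $\xi=R$ and place it in its window. For large $s$ the windows are disjoint. In the $j$th window only $\mu_j$ couples to $m$, and $\mu_j$ vanishes ahead of that window. For the truncated profiles we thus have exactly $m(v_js+\xi)=A_{j-1}m_j(\xi)$. For the actual solution, Eq.~\eqref{Volt} and the evolution of the data give
\[
b_j(p)=\int_0^\infty e^{-p\xi}\,w_j(v_js+\xi,s)\,m(v_js+\xi)\,d\xi .
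\]
We let $s\to\infty$ and then $R\to\infty$, using Eq.~\eqref{res} and the Lipschitz dependence of $m$ on $w$. The result is
\begin{equation}
a=A_n,\qquad b_j=A_{j-1}\beta_j\qquad(\re p>0).\label{fact}
\end{equation}

These relations determine every $A_j$. By Eq.~\eqref{contr}, the $A_j$ are bounded analytic functions with $|A_j|^2+|b_j|^2\le|A_{j-1}|^2$. On the imaginary axis the sum of these inequalities is the equality $|a|^2+\sum_j|b_j|^2=1$. Each of them is therefore an equality almost everywhere, and $|A_j|^2=1-\sum_{i\le j}|b_i|^2$ on the axis.

To locate the zeros, write
\[
(a,b_{j+1},\dots,b_n)=A_j\,(\alpha_{j+1}\cdots\alpha_n,\ \beta_{j+1},\ \alpha_{j+1}\beta_{j+2},\ \dots).
\]
The last vector never vanishes, since $\alpha_k$ and $\beta_k$ have no common zero. Thus the zeros $p_\nu$ of $A_j$ in $\re p>0$ are exactly the common zeros of $a,b_{j+1},\dots,b_n$, counted with multiplicity.

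There are finitely many of them. Indeed, $a=e^{-p\ell}\chi_0$ with $\chi_0$ taken at $z=\ell$, so $a\to1$ as $|p|\to\infty$ in $\re p\ge0$. Being entire with this limit, $a$ has no singular inner factor. The same is then true of its bounded divisor $A_j$. The canonical factorization of bounded analytic functions \cite{Garnett} gives
\begin{equation}
A_j(p)=\prod_\nu\frac{p-p_\nu}{p+p_\nu^*}\,
\exp\Big[\frac1{2\pi}\int_{-\infty}^\infty\ln\Big(1-\sum_{i\le j}|b_i(i\kappa)|^2\Big)\frac{d\kappa}{p-i\kappa}\Big].\label{Aj}
\end{equation}

\emph{The profile $W_j$ is the solution of Eq.~\eqref{March} with $b/a$ in Eq.~\eqref{f} replaced by $\beta_j/\alpha_j=b_j/A_j$.} Multiple zeros of $a$ and zeros on the imaginary axis need no separate treatment. Comparing Eqs.~\eqref{large} and \eqref{Aj}, we also find
\begin{equation}
\sum_{i\le j}\|W_i\|^2=2\sum_\nu\re p_\nu-\frac1{2\pi}\int_{-\infty}^\infty\ln\Big(1-\sum_{i\le j}|b_i(i\kappa)|^2\Big)d\kappa .\label{trace}
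\end{equation}

If $b_n$ is nonzero at the zeros of $a$, all these zeros go to the slowest adiabaton. The fastest one is then fixed by $b_1$ alone, and $\alpha_1$ is an outer function. The same choice of $\alpha$ for a given $\beta$ is used in nonlinear Fourier analysis \cite{AMT}; here the medium makes it.

\section{Adiabatons in the double tripod system}\label{sec:DT}

\subsection{Fields and photon numbers}

For $n=2$ the convergence extends from $w$ to the Rabi frequencies themselves. For $z\le v_1s$ we have $w_1=X=0$. In this region the fields coincide exactly with those of the slow adiabaton $W_2$.

Ahead of it, Eq.~\eqref{res} gives $B(v_1s+\xi,s)=U(s)[B_1(\xi)+o(1)]$ uniformly in $\xi\ge0$. Here $U(s)=B(v_1s,s)$, and $B_1$ solves $\partial_\xi B_1=B_1Q$ for the profile $W_1$ with $B_1(0)=1$. We check that $U(s)$ converges.

Equation~\eqref{ZS} at $p=0$ shows that the first column of $B_1(\ell)$ is $(\alpha_1(0),\beta_1(0),0)^T$, and $\beta_1(0)=b_1(0)=0$. Since $\psi=|0\rangle$ at $\xi=\ell$, the first column of $U(s)$ tends to $|0\rangle/\alpha_1(0)$. The second column is constant, because $w_1=0$ for $z\le v_1s$. The determinant is constant too, because $Q$ is traceless. These facts fix the limit of the third column. Hence \emph{the six Rabi frequencies converge uniformly to a slow adiabaton preceded by a fast one.}

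The number of atoms removed from $|0\rangle$, divided by the linear atomic density, is $\mathcal N=\int(1-|\psi_0|^2)\,dz$. By Eq.~\eqref{KP} it equals $(c/g)\int\sum_j|\Omega_{j,0}(0,\tau)|^2d\tau$, so it counts the injected probe photons.

For a pulse of bounded support with $\psi\propto|0\rangle$ at both ends, we expand $\partial_z(e^{pz}\varphi)=p(1-P)e^{pz}\varphi$ to first order in $p$. This gives $\mathcal N=-a'(0)/a(0)$. Applying this relation to Eq.~\eqref{Aj}, we find the photon number of the fast adiabaton,
\begin{equation}
\mathcal N_1=\sum_\nu\frac{2\re p_\nu}{|p_\nu|^2}+\mathcal N_*[b_1],\qquad
\mathcal N_*[b]=-\frac1{2\pi}\int_{-\infty}^\infty\ln\big(1-|b(i\kappa)|^2\big)\frac{d\kappa}{\kappa^2}.\label{N1}
\end{equation}
The sum runs over the common zeros of $a$ and $b_2$ in $\re p>0$. The slow adiabaton carries the remaining $\mathcal N-\mathcal N_1$.

\subsection{Collision of two adiabatons}

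Let a slow adiabaton with data $(a_S,b_S)$ be injected first. It is followed by a fast one with data $(a_F,b_F)$ and photon number $\mathcal N_F$, injected during a time $T_F$. While the second pulse enters, Eq.~\eqref{data2} couples only $a$ and $b_1$, which start from $a_S$ and $0$. Therefore
\begin{equation}
a=a_Sa_F,\qquad b_1=a_Sb_F,\qquad b_2=e^{-pv_2T_F}b_S .\label{coll}
\end{equation}
With Eq.~\eqref{Aj}, this gives both outgoing profiles.

Every common zero of $a$ and $b_2$ is a zero of $a_F$ of at least the same order. Moreover, $|a_S|<1$ almost everywhere on the imaginary axis. Equation~\eqref{N1} then gives $\mathcal N_1<\mathcal N_F$. Thus \emph{every collision is inelastic, and the fast adiabaton always loses photons to the slow one.}

\subsection{Stability}

Take an input that creates a single adiabaton, and perturb it slightly in the $C^1$ norm on $0\le\tau\le T$. The quantities $E$ and $b_j(i\kappa)$ depend continuously on the input, by Eqs.~\eqref{energy} and \eqref{data}. So does $w(\cdot,T)$ in $L^2$, by the energy estimate for the difference of two solutions.

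We call the adiabaton stable if two quantities tend to zero with the perturbation, uniformly in $s\ge0$. These are the $L^2$ norm of the other mode and the largest change of the adiabaton's own profile after $s=0$.

For the slow adiabaton, Eq.~\eqref{MR1} shows that $\|w_1\|$ cannot increase. On a line $z=v_2s+\xi$, the same equation bounds the integral over $s$ of $(v_1-v_2)|w_1|^2+J_1$ by $\|w_1(\cdot,0)\|^2$. This integrand is at least $2|X_{12}w_1|$. By Eq.~\eqref{3w} the profile changes by at most $\frac12\|w_1(\cdot,0)\|^2$. Hence \emph{the slow adiabaton is always stable.}

For the fast adiabaton, $\|w_2\|$ increases to $\|W_2\|$. By Eq.~\eqref{flux} the profile changes by at most $\frac12\|W_2\|^2$. Stability therefore means that $\|W_2\|\to0$ with the perturbation. Equation~\eqref{trace} gives
\begin{equation}
\|W_2\|^2\le E+\frac1{2\pi}\int_{-\infty}^\infty\ln\big(1-|b_1(i\kappa)|^2\big)d\kappa .
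\end{equation}
By Fatou's lemma, the upper limit of the right side for a vanishing perturbation is at most its unperturbed value. That value is $2\sum\re p_\nu$, summed over the zeros of $a_F$ in $\re p>0$. If there are no such zeros, the adiabaton is stable.

Suppose now that such zeros exist. Inject first a weak slow pulse with profile $\varepsilon\rho'(\xi)$, where $\rho$ is a narrow positive bump. Then $b_S=\varepsilon p\int\rho\,e^{-p\xi}d\xi+O(\varepsilon^3)$, which is nonzero at all the $p_\nu$ for small $\varepsilon\ne0$. By Eq.~\eqref{coll}, $a$ and $b_2$ have no common zero. Equations~\eqref{trace} and \eqref{N1}, with dominated convergence, give
\begin{equation}
\|W_2\|^2\ge2\sum_\nu\re p_\nu,\qquad\lim_{\varepsilon\to0}\mathcal N_1=\mathcal N_*[b_F]<\mathcal N_F .\label{decay}
\end{equation}
The loss stays finite however weak the slow pulse is. We conclude that \emph{a fast adiabaton is stable if and only if $a_F(p)$ has no zero with $\re p>0$.}

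\subsection{Threshold of decay}

This criterion has simple consequences for the pulse shape. Let the fast profile $W$ be supported in $[0,\ell]$.

First, $a_F$ has no such zero if $\int|W|d\xi\le\pi/2$. This is the bound of Klaus and Shaw \cite{KS}. In the present notation, the angle $\vartheta=\arctan|\mu/m|$ vanishes at $\xi=\ell$ and obeys $\partial_\xi\vartheta\ge\re p\,\sin\vartheta\cos\vartheta-|W|$. Under this bound it cannot reach $\pi/2$ as $\xi$ decreases.

Second, by Eq.~\eqref{row} the function $e^{-p\ell}a_F^*(-p^*)$ is bounded in $\re p\ge0$. It has the same modulus as $a_F$ on the axis. Its logarithmic modulus is therefore at most the Poisson integral of $\ln|a_F|$. For small $p>0$ these two quantities are $-p(\ell-\mathcal N_F)+o(p)$ and $-p\,\mathcal N_*[b_F]+o(p)$. Hence
\begin{equation}
\mathcal N_*[b_F]\le\ell-\mathcal N_F .\label{half}
\end{equation}
For a stable adiabaton $\mathcal N_*[b_F]=\mathcal N_F$. Thus \emph{a fast adiabaton is unstable whenever it removes more than half of the atoms within its length from $|0\rangle$.}

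For constant phases we can write $\psi=\cos\theta\,|0\rangle+\sin\theta\,|F\rangle$, where $|F\rangle$ is the ground state addressed by the control field of the fast mode. Then $W=\partial_\xi\theta$, and $\tan\theta$ is the ratio of the probe and control amplitudes in that mode. For the symmetric real controls of Ref.~\cite{KHR}, the amplitudes are proportional to $\Omega_{1,0}$ and $\Omega_{1,1}+\Omega_{1,2}$.

A pulse with a single maximum has $\int|W|d\xi=2\theta_{\max}$, so it is stable for $\theta_{\max}\le\pi/4$. For any $\pi/4<\theta_{\max}\le\pi/2$, a smooth flat-top pulse with sufficiently short edges has $\mathcal N_F>\ell/2$ and is unstable. \emph{The bound $\theta_{\max}=\pi/4$, at which the probe equals the control, is sharp.}

The outcome of the decay is explicit for a flat top of height $\theta$. As the edges become short compared with $\ell$, the second of Eqs.~\eqref{Lax} gives
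\begin{equation}
a_F\to\cos^2\theta+e^{-p\ell}\sin^2\theta,\qquad b_F\to(1-e^{-p\ell})\sin\theta\cos\theta,\qquad\mathcal N_F\to\ell\sin^2\theta .
\end{equation}
For $\theta>\pi/4$, the outer function with the same modulus as the limit of $a_F$ is $\sin^2\theta+e^{-p\ell}\cos^2\theta$. Its photon number is $\ell\cos^2\theta$. By Fatou's lemma this bounds the limit of $\mathcal N_*[b_F]$ from below, and Eq.~\eqref{half} bounds it from above by the same value. The surviving fraction of photons is therefore
\begin{equation}
\frac{\mathcal N_1}{\mathcal N_F}\to\cot^2\theta ,
\end{equation}
where the limit $\varepsilon\to0$ is taken first. For example, at $\theta=\pi/3$ two thirds of the photons pass to the slow adiabaton.

\section{Discussion, outlook and conclusions}\label{sec:concl}

We have solved the adiabatic propagation problem of the double tripod for arbitrary input fields. The traveling waves of Ref.~\cite{KHR} are the final state of every pulse of finite duration when the two velocities differ. Their shapes and photon numbers follow from the linear equation \eqref{data} for the input. The two families behave differently: slow adiabatons are always stable, while fast ones lose photons in every collision and can decay when they are strong.

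The results concern the adiabatic equations with equal coupling strengths in a semi-infinite medium. We have not proved that solutions of the full system \eqref{MS} approach them. Equation~\eqref{ad} is invariant when $z$ and $\tau$ are stretched by a common factor, whereas the loss estimate of Ref.~\cite{KHR} decreases under this stretching. We therefore expect the decay to be observable with long pulses at large optical depth, for example in the configuration of Ref.~\cite{Lee}.

For $n>2$ the long-time convergence has been established for $w$, which describes the field gradients in the local basis of coupled states. The convergence of that basis was proved only for the double tripod. Removing this restriction and including nonadiabatic losses are natural next steps.

\begin{thebibliography}{99}
\bibitem{RMP} M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. \textbf{77}, 633 (2005).
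\bibitem{Grobe} R. Grobe, F. T. Hioe, and J. H. Eberly, Phys. Rev. Lett. \textbf{73}, 3183 (1994).
\bibitem{Kasapi} A. Kasapi, M. Jain, G. Y. Yin, and S. E. Harris, Phys. Rev. Lett. \textbf{74}, 2447 (1995).
\bibitem{Manka} M. Fleischhauer and A. S. Manka, Phys. Rev. A \textbf{54}, 794 (1996).
\bibitem{Mazets} I. E. Mazets, Phys. Rev. A \textbf{71}, 023806 (2005).
\bibitem{Unanyan} R. G. Unanyan \emph{et al.}, Phys. Rev. Lett. \textbf{105}, 173603 (2010).
\bibitem{Lee} M.-J. Lee \emph{et al.}, Nat. Commun. \textbf{5}, 5542 (2014).
\bibitem{KHR} V. Kudria\v{s}ov, H. R. Hamedi, and J. Ruseckas, \emph{Adiabatons in a double tripod coherent atom-light coupling scheme}, arXiv:2407.00260.
\bibitem{ZM} V. E. Zakharov and S. V. Manakov, JETP Lett. \textbf{18}, 243 (1973); Sov. Phys. JETP \textbf{42}, 842 (1975).
\bibitem{Kaup} D. J. Kaup, Stud. Appl. Math. \textbf{55}, 9 (1976).
\bibitem{KRB} D. J. Kaup, A. Reiman, and A. Bers, Rev. Mod. Phys. \textbf{51}, 275 (1979).
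\bibitem{BJM} R. J. Buckingham, R. M. Jenkins, and P. D. Miller, \emph{Semiclassical soliton ensembles for the three-wave resonant interaction equations}, arXiv:1609.05416, Sec.~1.2.
\bibitem{YF} Y. Yang and E. Fan, \emph{On the asymptotic stability of $N$-soliton solutions of the three-wave resonant interaction equation}, arXiv:2101.03512.
\bibitem{Beale} J. T. Beale, Commun. Math. Phys. \textbf{106}, 659 (1986).
\bibitem{RM} J. B. Rauch and F. J. Massey, Trans. Am. Math. Soc. \textbf{189}, 303 (1974).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{Manakov} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{Maim} A. I. Maimistov, \emph{Completely integrable models of non-linear optics}, arXiv:nlin/0012045.
\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Academic Press, New York, 1981), Chap.~II.
\bibitem{AMT} M. Alexis, G. Mnatsakanyan, and C. Thiele, Rev. Mat. Complut. \textbf{37}, 655 (2024).
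\bibitem{KS} M. Klaus and J. K. Shaw, SIAM J. Math. Anal. \textbf{34}, 759 (2003).
\end{thebibliography}
\end{document}
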